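\documentclass[a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{clm}[thm]{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\entry}[1]{\par\medskip\noindent #1:}
\allowdisplaybreaks

\title{New bounds on the inducibility of oriented graphs\\ on four vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bo\.zyk, Grzesik and Kielak left the inducibility of twelve four-vertex oriented graphs undetermined, and suggested that their constructions might be optimal. We show that five of their lower bounds are not tight. The largest improvement, from $0.102124$ to $0.104722$, is for an orientation of the path and comes from a proper interval graph. For one orientation of $K_4$ minus an edge, we prove that the inducibility equals the packing density of the permutation $1324$, which improves the upper bound as well.
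\end{abstract}

\section{Introduction}

An oriented graph is a simple graph with a direction assigned to each edge. If $H$ and $G$ are oriented graphs, we write $N(H,G)$ for the number of subsets of $V(G)$ inducing a copy of $H$. The \emph{inducibility} of $H$ is
$$I(H)=\lim_{n\to\infty}\ \max_{|V(G)|=n} N(H,G)\Big/\binom{n}{|V(H)|}.$$
Pippenger and Golumbic~\cite{PG} introduced this parameter for undirected graphs. In the oriented setting, it has been studied for stars~\cite{Hu,HMNW}, directed paths~\cite{CLP} and small tournaments~\cite{BLPP}, among others.

Up to isomorphism and reversal of all arcs, there are $30$ oriented graphs on four vertices. Bo\.zyk, Grzesik and Kielak~\cite{BGK} considered all of them, and an independent project of Burgher and Burke is reported in~\cite{BLPP}. We denote by $H_i$ the graph numbered $i$ in~\cite{BGK}. That paper lists the exact inducibility in $18$ cases. In the other $12$, it gives a construction and a nearby upper bound obtained with flag algebras~\cite{Raz}. Its authors suggest that the constructions might be correct, so that the gaps would come from the upper bounds alone. We know of no later improvement of the bounds in~\cite{BGK} for the five graphs treated here.

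The \emph{packing density} $p(\pi)$ of a permutation $\pi$ is the limit of the maximum density of occurrences of $\pi$ in permutations of length $n$. Our main result is as follows.

\begin{thm}\label{thm:main}
Let $c_{26}\approx 0.112567$ be the optimal density in the family of constructions given for $H_{26}$ in~\cite{BGK}. Then
$$I(H_4)>0.234960,\qquad I(H_5)\ge\frac{3977}{19530},\qquad I(H_7)>0.104722,$$
$$I(H_{22})=p(1324),\qquad I(H_{26})>c_{26}.$$
\end{thm}

Slia\v{c}an and Stromquist~\cite{SS} proved that $0.244054321<p(1324)<0.244054549$, so the same bounds hold for $I(H_{22})$. They already expressed $p(1324)$ as the maximum density of $H_{22}$ in a restricted class of oriented graphs. Our contribution in this case is that the restriction can be dropped.

Table~\ref{tab:summary} compares Theorem~\ref{thm:main} with the earlier bounds. The graphs $H_7$, $H_5$ and $H_4$ had the three widest gaps in~\cite{BGK}, and these shrink by about $69\%$, $49\%$ and $88\%$, respectively. The gain for $H_{26}$ is very small, but it rules out an entire family of constructions depending on an arbitrary function. We do not determine the inducibility of these four graphs, and we make no progress on the other seven open cases.

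\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|cc|c|}
\hline
Id & Arcs & Lower bound~\cite{BGK} & Upper bound~\cite{BGK} & This paper\\\hline
4 & $12,13$ & $0.234309$ & $0.235046$ & $>0.234960$\\\hline
5 & $12,23$ & $0.203175$ & $0.204123$ & $>0.203635$\\\hline
7 & $12,23,43$ & $0.102124$ & $0.105867$ & $>0.104722$\\\hline
22 & $12,13,14,24,34$ & $0.244053$ & $0.244055$ & $=p(1324)$\\\hline
26 & $13,23,34,14,42$ & $0.112567$ & $0.113205$ & $>c_{26}$\\\hline
\end{tabular}
\caption{Earlier bounds (rounded) and new results. The vertex set is $\{1,2,3,4\}$.}\label{tab:summary}
\end{table}

Section~\ref{sec:prelim} contains our conventions and the results we quote. Each of the five graphs is then treated in its own subsection of Section~\ref{sec:graphs}.

\section{Preliminaries}\label{sec:prelim}

We write $X\to Y$ if there is an arc from every vertex of $X$ to every vertex of $Y$. A construction is described by its limit: the vertex set is a probability space, and for each pair of points we prescribe the probabilities of the two possible arcs. The \emph{size} of a part is its measure. A graph on $n$ vertices is obtained by sampling $n$ independent points and then deciding all pairs independently.

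A family of copies of a four-vertex graph $H$ has \emph{mass} $m$ if the expected number of its members in this graph is $(m+o(1))n^4$. In that case $I(H)\ge 24m$. For a lower bound it therefore suffices to exhibit disjoint families of induced copies, without showing that there are no others.

The next two results are used for $H_{22}$. A permutation is \emph{layered} if it is an increasing sequence of decreasing blocks, called layers.

\begin{lem}[{\cite[Lemma 1]{BGK}, following Huang~\cite{Hu}}]\label{lem:sym}
Suppose that any two non-adjacent vertices of $H$ have the same in-neighbors and the same out-neighbors. Then, for every $n$, some $n$-vertex oriented graph maximizing $N(H,\cdot)$ also has this property.
\end{lem}

\begin{lem}[{Stromquist, see \cite[Theorem 2.2]{AAHHS}}]\label{lem:layered}
If $\pi$ is layered, then for every $n$ some layered permutation has the most occurrences of $\pi$ among all permutations of length $n$.
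\end{lem}

\section{Graphs}\label{sec:graphs}

\subsection{Graph 4}

\entry{Graph} an out-star with two leaves, together with an isolated vertex.

\entry{Lower bound} $0.234960$.

\entry{Construction} As in~\cite{BGK}, we take two layered graphs and add some arcs between them. There, the cross-neighborhoods of the layers are nested. Here they are disjoint, and one of them is random.

For $i=1,2$, side $i$ consists of independent sets $S_i$, $A_i$, $B_i$ of sizes $s$, $a$, $b$ and a tournament $C_i$ of size $c$. Put all arcs from earlier to later parts in the order $C_i,B_i,A_i,S_i$. Split $S_i$ into $R_i$ and $U_i$, of sizes $r$ and $u=s-r$. For $j\ne i$, let $B_i\to R_j$, and put each arc from $C_i$ to $U_j$ with probability $d/u$. We choose
$$(s,a,b,c,r,d)=\tfrac1{1000}(324,105,35,36,48,63),$$
and write $t=a+b+c$ and $q=1-d/u$. Note that $2(s+t)=1$.

The following are disjoint families of copies whose center lies in $A_1\cup B_1\cup C_1$.

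\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lllr}
Leaves & Isolated vertex & Mass & $\lfloor10^{9}\cdot\text{Mass}\rfloor$\\\hline
both in $S_1$ & $A_2\cup B_2\cup C_2$ & $\frac12t\bigl(as^2+bu^2+c(s-d)^2\bigr)$ & $1420407$\\
both in $S_1\cup S_2$ & $S_2$ & $\frac12\bigl(as^3+b(s+r)^2u+c(s+d)^2(s-d)\bigr)$ & $3157651$\\
both in $A_1$ & side $2$ & $\frac12a^2\bigl(b(u+t)+c(s-d+t)\bigr)$ & $173930$\\
both in $B_1$ & side $2$ & $\frac12b^2c(u-d+t)$ & $8577$\\
$A_1$ and $S_2$ & $S_2$ & $a\bigl(bru+cd(s-d)\bigr)$ & $110840$\\
$B_1$ and $U_2$ & $U_2$ & $bcd(u-d)$ & $16907$\\
$C_1$ and $U_2$ & $S_2$ & $\frac12c^2dq(r+uq^2)$ & $6691$
\end{tabular}
\end{center}

In the first row, the three summands correspond to the part containing the isolated vertex. In the second, third and fifth rows, they correspond to the part containing the center. In the last row, we choose an arc inside $C_1$, a vertex of $U_2$ adjacent only to its tail, and a vertex of $S_2$ adjacent to neither end.

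The last column sums to $4895003$. Centers on side $2$ contribute equally, so
$$I(H_4)\ge 48\cdot 0.004895003>0.234960.$$

\subsection{Graph 5}

\entry{Graph} the directed path $\overrightarrow{P_3}$, together with an isolated vertex.

\entry{Lower bound} $3977/19530\approx0.203635$.

\entry{Construction} The disjoint union of two iterated balanced blow-ups of $\overrightarrow{C_4}$, of sizes $x=(1+\varepsilon)/2$ and $y=(1-\varepsilon)/2$, where $\varepsilon^2=3/62$. The construction in~\cite{BGK} is the case $\varepsilon=0$.

Let $\alpha$ and $\beta$ be the densities of $\overrightarrow{P_3}$ and $H_5$ in one iterated blow-up. A copy of $\overrightarrow{P_3}$ meets three of the four parts or lies inside one. Hence $\alpha=\frac38+\frac{\alpha}{16}$, that is, $\alpha=\frac25$. We obtain a copy of $H_5$ from a path inside one part and a vertex of the opposite part, and there are further copies inside single parts. Hence $\beta\ge\frac{\alpha}{16}+\frac{\beta}{64}$, that is, $\beta\ge\frac8{315}$.

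The density of $H_5$ in the union is therefore at least
$$\frac85(x^3y+xy^3)+\frac8{315}(x^4+y^4)=\frac{1-\varepsilon^4}{5}+\frac{1+6\varepsilon^2+\varepsilon^4}{315}=\frac{3977}{19530}.$$
The imbalance helps because it costs only a fourth-order term between the components, while it gains a second-order term inside them.

\subsection{Graph 7}

\entry{Graph} a path $v_1v_2v_3v_4$ with $v_1\to v_2$ and $v_4\to v_3$. The two orientations of the middle edge give isomorphic graphs.

\entry{Lower bound} $0.104722$.

\medskip
A small example already beats the earlier bound. On $\{-4,\dots,4\}$, join integers at distance at most $3$, and direct each edge towards the end with smaller absolute value, breaking ties arbitrarily. Vertices $v_1<v_2<v_3<v_4$ induce a path when their consecutive gaps satisfy $g_1,g_2,g_3\le3$, $g_1+g_2\ge4$ and $g_2+g_3\ge4$. There are $1+4+9=14$ such triples of gaps, with average sum $7$, so there are $14(9-7)=28$ paths. Each has $v_2\le0\le v_3$ and is thus a copy of $H_7$. The balanced blow-up has density $24\cdot28/9^4>0.1024$.

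We use a continuous version of this example, which is an interval counterpart of the circular graphs of~\cite{BGK}. Its vertex distribution is tuned in the spirit of the construction of Presutti and Stromquist~\cite{PS} for packing $2413$.

\entry{Construction} Let $a=0.237$, $b=0.183$, $c=0.16$, $d=0.162$ and $w=0.069$, so that $2a+2b+c=1$. Define
$$s(t)=\frac{t+2t^3}{6},\qquad e(t)=\frac{(1-|t|)^2}{30},\qquad F(t)=\frac12+s(t)-e(t).$$
Then $F$ is an increasing bijection from $[-1,1]$ to $[0,1]$. Let $\Omega$ be the quadrilateral with vertices $(0,0)$, $(d,0)$, $(w,w)$, $(0,d)$.

There are five parts, each carrying a uniform measure. Parts $A$ and $A'$ are copies of $[0,1]$ of size $a$, parts $B$ and $B'$ are copies of $[0,b]$ of size $b$, and $C$ is a copy of $[-1,1]$ of size $c$. The arcs are the following.
\begin{itemize}
\item Each part is a tournament. In $A,A',B,B'$ the arcs point to the larger coordinate, and in $C$ they point to the smaller absolute value.
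\item $A\to B$, $B\to C$, $A'\to B'$ and $B'\to C$.
\item A vertex $t\in C$ receives an arc from $\alpha\in A$ if $\alpha>F(t)$, and from $\alpha\in A'$ if $\alpha>F(-t)$.
\item There is an arc from $\xi\in B$ to $\eta\in B'$ if $(\xi,\eta)\notin\Omega$.
\end{itemize}
Exchanging the primed and unprimed parts and negating $C$ preserves the construction, apart from the direction of the arcs between $B$ and $B'$. We use those arcs only as middle edges, so every family of copies below has a mirror image of the same mass.

The non-neighbors of $\xi\in B$ in $B'$ form an interval $[0,n(\xi)]$, where $n$ is non-increasing. Put
$$N=\iint_\Omega1=dw,\quad N_1=\iint_\Omega(\xi+\eta)=\frac{N(d+2w)}3,\quad N_2=\iint_\Omega\xi\eta=\frac{Nw(d+2w)}{12}.$$
As $\Omega$ is symmetric, $\int n=N$, $\int n^2=N_1$ and $\int\xi\, n(\xi)^2\,d\xi=2N_2$. Write $\bar F(t)=F(-t)$, and let $\E$ denote the average over $[-1,1]$. We have the following families of copies. A star means that the mass includes the mirror family.

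\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lll}
Parts of $v_1,v_2,v_3,v_4$ & Condition & Mass\\\hline
$A,B,B',A'$ & $n(v_2)<v_3$ & $a^2(b^2-N)$\\
$A,B,B',B'$ $(*)$ & $v_4<n(v_2)<v_3$ & $2a(bN-N_1)$\\
$B,B,B',B'$ & $v_4<n(v_2)<v_3<n(v_1)$ & $N^2/2-2N_2$\\
$A,A,C,B'$ $(*)$ & $v_1<F(v_3)<v_2$ & $2a^2bc\,\E[F(1-F)]$\\
$A,B,C,A'$ $(*)$ & $v_1<F(v_3)$, $\bar F(v_3)<v_4$ & $2a^2bc\,\E[F(1-\bar F)]$\\
$A,B,C,B'$ $(*)$ & $v_1<F(v_3)$, $v_4<n(v_2)$ & $2acN\,\E F$\\
$A,A,C,A'$ $(*)$ & $v_1<F(v_3)<v_2$, $\bar F(v_3)<v_4$ & $2a^3c\,\E[F(1-F)(1-\bar F)]$\\
$A,C,C,A'$ & $F(v_2)<v_1<F(v_3)$, & $a^2c^2\operatorname{Cov}(F,1-\bar F)$\\[-3pt]
 & $\bar F(v_3)<v_4<\bar F(v_2)$ & \\
$A,A,C,C$ $(*)$ & $v_1<F(v_3)<v_2<F(v_4)$, $|v_3|<v_4$ & $a^2c^2J$
\end{tabular}
\end{center}
Here
\begin{align*}
J&=\frac12\int_0^1\!\int_{-v}^vF(u)\bigl(F(v)-F(u)\bigr)\,du\,dv\\
&=\int_0^1\!\int_0^v\Bigl[\bigl(\tfrac12-e(u)\bigr)\bigl(s(v)+e(u)-e(v)\bigr)-s(u)^2\Bigr]\,du\,dv.
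\end{align*}
The families use different multisets of parts, so they are disjoint. Since $s$ is odd and $e$ is even, their total mass is
\begin{equation}\label{eq:seven}
a^2(b^2-N)+2a(bN-N_1)+\bigl(\tfrac12N^2-2N_2\bigr)+K_1a^2bc+K_2acN+K_3a^3c+K_4a^2c^2,
\end{equation}
where
\begin{align*}
K_1&=1-4\E e^2=\tfrac{1124}{1125},\qquad K_2=1-2\E e=\tfrac{44}{45},\\
K_3&=\E\bigl[\tfrac14+\tfrac e2-e^2-2e^3-s^2+2s^2e\bigr]=\tfrac14+\tfrac1{180}-\tfrac1{4500}-\tfrac1{94500}-\tfrac{179}{3780}+\tfrac{11}{68040},\\
K_4&=\E s^2-\operatorname{Var}e+J=\tfrac{11}{180}+\tfrac{17}{432}+\tfrac1{360}-\tfrac{131}{75600}-\tfrac1{4500}.
\end{align*}
Multiplied by $10^9$ and rounded down, the seven terms of~\eqref{eq:seven} are
$$1253186,\quad 439764,\quad 23909,\quad 1643166,\quad 414450,\quad 443301,\quad 145641.$$
Therefore $I(H_7)\ge24\cdot0.004363417>0.104722$.

\subsection{Graph 22}

\entry{Graph} a transitive triangle whose middle vertex is replaced by two non-adjacent twins.

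\entry{Upper and lower bound} $p(1324)$.

\begin{proof}
Consider a tournament with non-negative vertex weights $x_i$ summing to $1$. The \emph{value} of a triple of vertices is the weight of its middle vertex if the triple is transitive, and $0$ otherwise. Let
$$\Phi=\sum_{\{i,j,k\}}x_ix_jx_k\cdot\operatorname{value}(\{i,j,k\}).$$
A blow-up of this tournament with independent parts of orders $x_in$ contains $\Phi n^4/2+O(n^3)$ copies of $H_{22}$, with an absolute implied constant. By Lemma~\ref{lem:sym}, some extremal graph is such a blow-up, so $I(H_{22})=12\sup\Phi$.

If the tournament is transitive, the same expression counts occurrences of $1324$ in the layered permutation with layers of lengths $x_in$. By Lemma~\ref{lem:layered}, $p(1324)$ is the supremum of $12\Phi$ over transitive tournaments. It remains to show that the two suprema agree.

Choose a weighted tournament maximizing $\Phi$ among those with at most $k$ vertices. Since $I(H_{22})>0.244$ by~\cite{BGK}, we have $\Phi>0.0203$ when $k$ is large. Rank the vertices by weight, breaking ties arbitrarily. Let $v$ be the heaviest vertex and $x$ its weight. Let $L=N^-(v)$ and $R=N^+(v)$ have total weights $\ell$ and $r$.

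\begin{clm}\label{clm:heavy}
We have $\ell\le x$ and $r\le x$.
\end{clm}

\begin{proof}
Write $\Phi=x^2E+xD+\Phi'$, where $\Phi'$ comes from the triples avoiding $v$, and
$$E=\sum_{\substack{i\to j\\ i\in L,\ j\in R}}x_ix_j\le\ell r,\qquad D=\sum_{\substack{i\to j\\ i,j\in L}}x_ix_j^2+\sum_{\substack{i\to j\\ i,j\in R}}x_i^2x_j.$$
As $\Phi$ is homogeneous of degree $4$, the Lagrange condition at $v$ gives $2xE+D=4\Phi$. Hence $\Phi'=(1-4x)\Phi+x^2E$. By maximality $\Phi'\le(1-x)^4\Phi$, so
\begin{equation}\label{eq:E}
E\le(6-4x+x^2)\Phi.
\end{equation}

Let $w_1\le w_2\le\dots\le x$ be the weights in $L$, or those in $R$, with partial sums $W_j$ and total $W$. Their contribution to $D$ is at most $\sum_jW_{j-1}w_j^2$. With $\kappa=0.155$, we have
\begin{equation}\label{eq:D}
\sum_jW_{j-1}w_j^2\le\kappa W^3\qquad\text{and}\qquad\sum_jW_{j-1}w_j^2\le\frac{xW^2}2-\frac{x^2W}2+\frac{x^3}6.
\end{equation}
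The first inequality is the known bound for packing $132$. It follows by telescoping, since
$$(y+z)^3-y^3=z(z^2+3yz+3y^2)\ge(3+2\sqrt3)yz^2\qquad\text{for }y,z\ge0.$$
For the second, write the $j$th term as $\int_{W_{j-1}}^{W_j}w_j(t-w_j/2)\,dt$. As $w_j\le x$, the integrand is at most $x(t-x/2)+\frac12\max(x-t,0)^2$.

Suppose that $x\le\frac14$. The second inequality in~\eqref{eq:D}, the bound $\ell^2+r^2\le(1-x)^2-2E$, and~\eqref{eq:E} give
$$4\Phi\le xE+\frac{x(1-x)(1-2x)}2+\frac{x^3}3\le\frac{81}{64}\Phi+\frac1{12\sqrt3}+\frac1{192}.$$
Then $\Phi<0.02$, a contradiction. Thus $x>\frac14$.

The first inequality in~\eqref{eq:D} and the bound $\ell^3+r^3\le(1-x)^3-3(1-x)E$ give
\begin{equation}\label{eq:Phi}
4\Phi\le0.155(1-x)^3+(2.465x-0.465)E,
\end{equation}
where the coefficient of $E$ is positive. Using~\eqref{eq:E} and dividing by $\Phi>0.0203$, we get
$$4\le7.64(1-x)^3+(2.465x-0.465)(6-4x+x^2).$$
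The right side has second derivative $25.19-31.05x$, so it is convex on $[\frac14,\frac38]$. Its values at the endpoints are below $3.989$ and $3.998$. Hence $x>\frac38$.

Finally, if $\max(\ell,r)>x$, then $E\le\ell r\le x(1-2x)$. Substituting this into~\eqref{eq:Phi} bounds $4\Phi$ by a cubic whose derivative $-15.255x^2+7.72x-0.93$ is negative for $x\ge\frac38$. Its value at $\frac38$ is below $0.081$, which contradicts $4\Phi>0.0812$.
\end{proof}

Now reorient the tournament transitively, in the following order: $L$ by increasing weight, then $v$, then $R$ by decreasing weight. The arcs at $v$ do not change. We show that $\Phi$ does not decrease.

Suppose the arc between $i$ and $j$ is reversed, where $i$ is the heavier vertex. Then the value of $\{v,i,j\}$ grows by at least $x_i-x_j$. Indeed, it changes from $x_j$ to $x_i$ if $i$ and $j$ lie on the same side of $v$, and from $0$ to $x$ otherwise. So each reversed pair gains at least $x\cdot x_ix_j(x_i-x_j)$. The other triples containing $v$ keep their values.

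Consider a triple avoiding $v$, with heaviest vertex $i$. In the new order its lightest vertex is never in the middle. Thus its value drops only if $i$ was the middle vertex and the second heaviest vertex takes its place. In that case the two lighter vertices lie on the same side of $v$, and the arc between $i$ and one of them, say $j$, was reversed. The value drops by at most $x_i-x_j$, and we charge the loss to the pair $ij$.

The third vertex of every triple charged to $ij$ lies on the same side as $j$. So the total charge to this pair is at most $\max(\ell,r)\cdot x_ix_j(x_i-x_j)$. By Claim~\ref{clm:heavy}, this does not exceed its gain. Hence, for all large $k$, the maximum is attained by a transitive tournament.
\end{proof}

\subsection{Graph 26}

\entry{Graph} two non-adjacent vertices $1,2$ and an arc $34$, where $1\to3$, $2\to3$ and $1\to4\to2$.

\entry{Lower bound} strictly greater than $c_{26}$.

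\medskip
We first recall the family from~\cite{BGK}. It has a part $A$ of size $x$, an independent set $B$ of size $y$, and a transitive tournament $C=[0,z]$ with arcs pointing to larger coordinates, where $x+y+z=1$. We have $B\to A$ and $A\to C$. Each edge between $B$ and $t\in C$ points to $t$ with probability $q(t)$, and away from $t$ otherwise. The construction is iterated inside $A$. Put
$$M(t)=x+\int_0^tq(u)^2\,du,\qquad J=\int_0^zq(t)\bigl(1-q(t)\bigr)M(t)\,dt.$$
The copies whose non-adjacent pair lies in $B$ have mass $y^2J$, and
$$c_{26}=\sup_{x,y,q}\frac{24y^2J}{1-x^4}.$$
In~\cite{BGK} this supremum is estimated numerically. We need an exact maximizer.

\begin{clm}\label{clm:opt}
The supremum is attained by a construction in which $q$ is smooth and some interior point $t_0$ of $C$ satisfies
$$q(t_0)=\frac7{11}\qquad\text{and}\qquad\theta:=\frac2y\int_{t_0}^z\bigl(1-q(t)\bigr)\,dt>0.3653.$$
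\end{clm}

\begin{proof}
Let $\mu=M(z)$, so that $x\le\mu\le1-y$. We may assume $\mu>0$. Put $g=\mu/4$ and $m=2x/\mu$, and write $u_+=\max(u,0)$. Pointwise,
$$q(1-q)M\le g+q^2\Bigl(\frac{(M-2g)_+^2}{4g}-g\Bigr).$$
Indeed, the difference of the two sides is $(qM-2g)^2/(4g)$ if $M\ge2g$, and $(1-q)(g+gq-qM)$ otherwise. Integrating and using $M'=q^2$, we obtain
\begin{equation}\label{eq:Psi}
\frac{24y^2J}{1-x^4}\le\Psi(y,\mu,m):=\frac{y^2\mu\bigl(6(1-y)-\mu K\bigr)}{1-x^4},\qquad K=5+(m-1)_+^3,\quad x=\frac{\mu m}2.
\end{equation}
Equality holds if $qM=\mu/2$ throughout.

The function $\Psi$ extends continuously to the compact set given by $y\ge0$, $0\le\mu\le1-y$ and $0\le m\le2$. Consider a maximizer. Its value is at least $\Psi(\frac12,\frac3{10},1)>\frac9{80}$, so $y,\mu>0$. If $\mu=1-y$, then
$$\Psi\le\frac{y\mu^2}{1+\mu+\mu^2+\mu^3}\le\frac{y\mu}3\le\frac1{12}.$$
If $m=2$, then $\Psi\le\frac89x(1-x)^3/(1-x^4)\le\frac1{10}$, as one sees by treating $x\le\frac12$ and $x\ge\frac12$ separately. Also $m>1$, because $\partial\Psi/\partial m>0$ for $0<m\le1$. The maximizer is therefore interior.

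Setting the logarithmic derivatives in $y$, $\mu$ and $m$ to zero gives, in turn,
$$6(1-y)-\mu K=3y,\qquad\frac{\mu K}{3y}=\frac{1+3x^4}{1-x^4},\qquad\frac{\mu(m-1)^2}{y}=\frac{4x^4}{m(1-x^4)}.$$
Consequently,
\begin{equation}\label{eq:stat}
y=\frac{1-x^4}2,\qquad\mu K=\frac{3(1+3x^4)}2,\qquad(m-1)^2=x^3.
\end{equation}
In particular $\mu K-3y=6x^4=3\mu m(m-1)^2$, and so
$$6z=\mu K+3y-3\mu m=\mu\bigl(2K-3m(m-1)^2-3m\bigr)=\mu(8-m^3).$$
Thus $w(t)=(m^3+6t/\mu)^{1/3}$ increases from $m$ to $2$ on $[0,z]$. For $q=1/w$ we get $M=\mu w/2$. This gives equality in~\eqref{eq:Psi}, so the construction attains $c_{26}$.

From $x\le1-y=(1+x^4)/2$ and $x<1$ we get $x<0.6$, and hence $m<11/7$. So there is an interior point $t_0$ with $w(t_0)=11/7$. By~\eqref{eq:stat}, $K\le5+x^4$, which gives $x>\mu/2\ge0.15$ and
$$\frac\mu y\ge\frac{3(1+3x^4)}{(1-x^4)(5+x^4)}\ge\frac35\Bigl(1+\frac{19}5x^4\Bigr)>0.6011.$$
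Since $dt=\frac12\mu w^2\,dw$, we conclude that
$$\theta=\frac\mu y\int_{11/7}^2(w^2-w)\,dw=\frac{417}{686}\cdot\frac\mu y>0.3653.$$
\end{proof}

\entry{Construction} Start with the construction of Claim~\ref{clm:opt}. Let $\delta=0.31$ and let $\varepsilon>0$ be small. Split the interval $[t_0-\varepsilon,t_0]\subset C$ into halves $C_1,C_2$, and split $B$ into halves $B_1,B_2$. Delete all arcs between $C_1$ and $C_2$. Let an edge between $B_i$ and $t\in C_j$ point to $t$ with probability $q(t)+\delta$ if $i=j$, and with probability $q(t)-\delta$ otherwise.

Write $q_0=7/11$ and $\sigma=q_0(1-q_0)$. The masses below are given up to $O(\varepsilon^3)$.

First consider the copies whose non-adjacent pair lies in $B$. Those with at most one vertex in $C_1\cup C_2$ keep their mass, because the perturbation averages to zero over $B$. Those with two such vertices had mass $\frac12\varepsilon^2y^2q_0^2\sigma$. Now both vertices must lie in the same half, and the mass is $\frac14\varepsilon^2y^2(q_0^2+\delta^2)(\sigma-\delta^2)$.

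There are also new copies, whose non-adjacent pair consists of a vertex of $C_1$ and a vertex of $C_2$. Take vertex $3$ in $(t_0,z]$ and vertex $4$ among its out-neighbors in $B$. These four vertices form a copy when exactly one vertex of the pair sends an arc to $4$, which has probability $2(\sigma+\delta^2)+O(\varepsilon)$. The new copies therefore have mass $\frac14\varepsilon^2y^2\theta(\sigma+\delta^2)$.

Altogether, the mass changes by
$$\gamma=\frac{\varepsilon^2y^2}4\Bigl[(q_0^2+\delta^2)(\sigma-\delta^2)-2q_0^2\sigma+\theta(\sigma+\delta^2)\Bigr]+O(\varepsilon^3).$$
By Claim~\ref{clm:opt}, the bracket exceeds $0.067795-0.187419+0.119637>0$. So $\gamma>0$ for small $\varepsilon$. Placing an extremal graph inside $A$ gives $I(H_{26})\ge x^4I(H_{26})+24(y^2J+\gamma)$, and hence
$$I(H_{26})\ge c_{26}+\frac{24\gamma}{1-x^4}>c_{26}.$$
This completes the proof of Theorem~\ref{thm:main}.

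\end{document}
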